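\documentclass[12pt]{amsart}
\usepackage[margin=2.95cm]{geometry}
\usepackage{amssymb}
\usepackage{eucal}

\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calA}{{\mathcal{A}}}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Cv}{Cv}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\LKan}{LKan}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Automatic smoothness of inverses]{Automatic smoothness of inverses\\ in stacky and higher Lie monoids}
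\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Blohmann, a stacky Lie monoid is a stacky Lie group if and only if its preinverse is a Morita equivalence. We show that it suffices for the coarse moduli space to be an abstract group, and that the invertible objects always form an open stacky Lie group. Both statements are extended to Lie $\infty$-categories. More generally, we determine exactly which sets of smooth Kan conditions make a simplicial manifold with Kan underlying simplicial set a Lie $\infty$-groupoid: one arbitrarily chosen horn in each dimension is enough, and no dimension can be left out.
\end{abstract}

\maketitle

\section{Introduction}

Groups and groupoids in differentiable stacks are used where Lie groups and Lie groupoids are too rigid. They integrate every Lie algebroid \cite{TsengZhu}, they provide a finite-dimensional model of the string group \cite{SchommerPries}, and they describe the symmetries of singular quotients \cite{Blohmann}. Their higher analogs are the Lie $n$-groupoids, simplicial manifolds whose horn maps are surjective submersions \cite{Henriques} \cite{Zhu}. All of these definitions require inverses to exist \emph{smoothly}. For an ordinary Lie group this requirement is redundant, by the implicit function theorem. The purpose of this paper is to find out how much of it is redundant in the stacky and in the higher case.

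Blohmann \cite{Blohmann} associated to every stacky Lie monoid a bibundle, the preinverse, and proved that the monoid is a stacky Lie group if and only if the preinverse is a Morita equivalence. Zhu \cite[Sec.~3.2]{Zhu} and Schommer-Pries \cite{SchommerPries} express invertibility by asking the shear map to be an equivalence. These criteria are differential geometric. To apply the first one we must know that the preinverse is a manifold, that its two moment maps are surjective submersions, and that its two actions are principal. We will show that only the surjectivity of one moment map has to be checked. In other words, \emph{a stacky Lie monoid is a stacky Lie group if and only if its set of isomorphism classes of objects is a group.} Moreover, the invertible objects of any stacky Lie monoid form an open substack, which is a stacky Lie group. The same holds with many objects and in every categorical dimension: \emph{the invertible arrows of a Lie $\infty$-category form an open Lie $\infty$-groupoid.}

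This suggests the stronger statement that a simplicial manifold is a Lie $\infty$-groupoid as soon as its underlying simplicial set is a Kan complex. That is false, even when all face maps are submersions. What is true is that \emph{it suffices to have in each dimension $n \geq 1$ one horn, inner or outer, for which the horn map is a submersion.} For every $n$ we give an example which satisfies all smooth Kan conditions except those of dimension $n$, so that this result is optimal.

The closest earlier results are the following. Ehresmann \cite{Ehresmann} proved that the invertible arrows of a Lie category form an open Lie groupoid; see Grad \cite{Grad} for a modern proof and for categories with boundary. For simplicial sets, Joyal \cite{Joyal} showed that the invertible edges of a quasi-category span a Kan complex. Li \cite[App.~A]{Li} adapted Joyal's argument to bibundles between simplicial objects that are already known to be higher groupoids. Behrend and Getzler \cite{BehrendGetzler} construct the groupoid of invertible arrows of a geometric $k$-category under two conditions on the space of coherently invertible arrows, which they verify for nerves of differential graded algebras. They allow singular spaces, which we do not, but we need no conditions of this kind. Dorsch \cite{Dorsch} showed that the horn maps of any simplicial manifold are submersions near the totally degenerate simplices, because the tangent spaces there form simplicial vector spaces. We also argue with tangent spaces, but over arbitrary simplices.

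The paper is organized in three parts. Section~\ref{sec:Monoids} fixes the terminology, recalls the preinverse, and describes the nerve of a stacky Lie monoid. Section~\ref{sec:Linear} is linear algebra. We prove that a coefficient system over a Kan complex which fills one horn in each dimension fills all horns (Theorem~\ref{th:linear}). In Section~\ref{sec:Inverses} we apply this to tangent spaces (Theorem~\ref{th:core} and Corollary~\ref{th:LieCat}) and show that no dimension can be omitted (Theorem~\ref{th:optimal}). We then prove that the preinverse is always smooth (Proposition~\ref{th:preinverse}) and deduce the criterion for stacky Lie monoids (Theorem~\ref{th:stacky}). The proof of this last theorem does not depend on Section~\ref{sec:Linear}. As an application, a stacky Lie monoid with compact connected Hausdorff moduli space is always a group (Corollary~\ref{th:compact}).

\section{Stacky Lie monoids and simplicial manifolds}
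\label{sec:Monoids}

Manifolds are smooth, without boundary, and finite-dimensional unless they are called Banach manifolds. Their components may have different dimensions. For Banach manifolds, a submersion is a map whose differentials have bounded right inverses.

\subsection{The preinverse}

We work in the weak 2-category of Lie groupoids, right principal bibundles, and biequivariant maps, which is equivalent to the 2-category of differentiable stacks \cite[Sec.~2]{Blohmann}. A \textbf{stacky Lie monoid} $(G,\mu,e)$ consists of a Lie groupoid $G$, a right principal $(G \times G)$-$G$ bibundle $\mu$, a right principal $1$-$G$ bibundle $e$, and coherent associativity and unit constraints. It is a \textbf{stacky Lie group} if there is a right principal $G$-$G$ bibundle which satisfies the axioms of a group inverse up to 2-isomorphism.

Let $[G]$ be the stack presented by $G$. For every manifold $T$ the fiber $[G](T)$ is a monoidal groupoid, and pull-backs are monoidal functors. We regard smooth maps $a: T \to G_0$ as objects of $[G](T)$. The isomorphisms between two such objects are the smooth maps $T \to G_1$ with the given ends. A smooth map $T \to \mu$ is the same as a quadruple
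\begin{equation}
\label{eq:mu}
  (a,b,c,\alpha)\,, \qquad a,b,c: T \to G_0\,, \qquad
  \alpha: a \otimes b \stackrel{\cong}{\longrightarrow} c \,,
\end{equation}
with left moment $(a,b)$ and right moment $c$. We choose a point of $e$ and denote its right moment by $o \in G_0$. This choice identifies the unit object with $o$. The coarse moduli space $|G| := G_0/G_1$ is a monoid in the ordinary sense.

The \textbf{preinverse} is defined in \cite{Blohmann} as the composition of bibundles
\begin{equation*}
  s := (\Cv \times \Id \times e) \circ (\Id \times \mu \times \Id) \circ (\Id \times \Ev) \,,
\end{equation*}
read from left to right. Here $\Ev$ and $\Cv$ are $G_1$, viewed as a $(G\times G)$-$1$ bibundle and as a $1$-$(G \times G)$ bibundle. Composing with them turns right actions into left actions and vice versa, so that $s = (\mu \times_{G_0} e)/G$. Since $e$ is principal, every class has a unique representative whose second entry is the chosen point of $e$. Hence (cf.\ \cite[Sec.~3.2]{Zhu})
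\begin{equation}
\label{eq:s}
  s \cong \{ m \in \mu \,|\, r_\mu(m) = o \}
  = \{ (a,b,\alpha) \,|\, \alpha: a \otimes b \stackrel{\cong}{\longrightarrow} o \} \,.
\end{equation}
The moment maps are $l_s(a,b,\alpha) = b$ and $r_s(a,b,\alpha) = a$, and the two actions replace $b$ and $a$ by isomorphic objects. Because $\Ev$ and $\Cv$ are not right principal, the general results on the composition of bibundles do not show that $s$ is a manifold.

Recall that a smooth bibundle is a Morita equivalence if both moment maps are surjective submersions and each action is principal on the fibers of the other moment map.

\begin{Theorem}[{Blohmann \cite[Thm.~4.10]{Blohmann}}]
\label{th:Blohmann}
A stacky Lie monoid is a stacky Lie group if and only if its preinverse is a Morita equivalence. The preinverse is then an inverse.
\end{Theorem}

\subsection{Regular horns}

We identify a subcomplex $A \subset \Delta^n$ with the set of its faces, which are non-empty subsets $S \subset [n] = \{0,\ldots,n\}$. The horn $\Lambda^n_j$ consists of all faces except $[n]$ and $[n] \setminus \{j\}$. We call $n$ its dimension and $j$ its apex. The face of a simplex $x$ spanned by $S$ is denoted by $x|_S$.

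Let $X$ be a simplicial manifold. We write $X(A) \subset \prod_{S \in A} X_{|S|-1}$ for the set of families which are compatible with the face maps. For $\xi \in X(A)$ let $T_\xi(A)$ be the vector space of compatible families of tangent vectors at the points $\xi_S$. If $\xi$ is the restriction of $x \in X_n$, we also write $T_x(A)$.

\begin{Definition}
$X$ is \textbf{$(n,j)$-regular at} $x \in X_n$ if the restriction map $T_x X_n \to T_x(\Lambda^n_j)$ is surjective or, in the Banach case, has a bounded right inverse. It is \textbf{$(n,j)$-regular} if this holds at every $x \in X_n$.
\end{Definition}

We call $A$ \textbf{transversal} if $X(A)$ is a submanifold of the product with tangent spaces $T_\xi(A)$. If $\Lambda^n_j$ is transversal, then regularity says that the horn map $X_n \to X(\Lambda^n_j)$ is a submersion. The advantage of the definition is that it makes sense before the horn space is known to be a manifold. The next lemma is standard, cf.\ \cite{Henriques}.

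\begin{Lemma}
\label{th:transversal}
The horn $\Lambda^n_j$ is transversal in each of the following cases:
\begin{itemize}
\item[(i)] $X$ is $(m,i)$-regular for all $1 \leq m < n$ and all $i$.
\item[(ii)] $j = 1$ and $X$ is $(m,1)$-regular for all $1 \leq m < n$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $B$ be obtained from $A$ by attaching an $m$-simplex along $\Lambda^m_i$. If $A$ and $\Lambda^m_i$ are transversal and $X$ is $(m,i)$-regular, then $X(B) = X(A) \times_{X(\Lambda^m_i)} X_m$ is a fiber product along a submersion, so $B$ is transversal. By induction on $n$, it is therefore enough to build $\Lambda^n_j$ from a vertex using horns of the permitted kind.

In case (i) we start with the vertex $j$ and attach the faces $S \ni j$ with $2 \leq |S| \leq n$ in order of increasing size, each along its horn with apex $j$. In case (ii) we start with the vertex $n$. For $i = n-1, \ldots, 0$ we attach the faces $\{i,i+1\} \cup S$ with $S \subset \{i+2,\ldots,n\}$ in order of increasing size, each along its horn with apex $i+1$. We stop before the last face, which is $[n]$.
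\end{proof}

\subsection{Lie $\infty$-categories}

\begin{Definition}
A simplicial manifold $X$ is a \textbf{Lie $\infty$-groupoid} if all horn spaces are represented by manifolds and all horn maps are surjective submersions. It is a \textbf{Lie $\infty$-category} if this holds for the inner horns, $0 < j < n$, and if $d_0, d_1: X_1 \to X_0$ are submersions. If the horn maps in question are diffeomorphisms in all dimensions greater than $N \geq 1$, we speak of a \textbf{Lie $N$-groupoid} or a \textbf{Lie $N$-category}.
\end{Definition}

By Lemma~\ref{th:transversal} and induction, $X$ is a Lie $\infty$-groupoid if and only if its underlying simplicial set is a Kan complex and $X$ is $(n,j)$-regular for all $n$ and $j$. In the same way we see that a Lie $\infty$-category is $(n,1)$-regular for all $n \geq 1$. Reversing the order of the vertices shows that it is also $(n,n-1)$-regular.

A simplicial set in which all inner horns have fillers is a quasi-category. In its homotopy category, the class of $g$ followed by the class of $h$ is the class of $k$ if and only if there is a 2-simplex $x$ with $d_2x = g$, $d_0x = h$, and $d_1x = k$. An edge is called \textbf{invertible} if its class is. The simplices all of whose edges are invertible form a simplicial subset, the \textbf{core}.

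\begin{Theorem}[{Joyal \cite[Sec.~1]{Joyal}}]
\label{th:Joyal}
The core of a quasi-category is a Kan complex.
\end{Theorem}

\subsection{From stacky Lie monoids to Lie 2-categories}

Let $(G,\mu,e)$ be a stacky Lie monoid. For a manifold $T$, let $X_n(T)$ be the set of families of smooth maps $a_{ij}: T \to G_0$ and isomorphisms $\alpha_{ijk}: a_{ij} \otimes a_{jk} \to a_{ik}$, $0 \leq i < j < k \leq n$, such that for all $i<j<k<l$
\begin{equation*}
  \alpha_{ikl}\,(\alpha_{ijk} \otimes \id) = \alpha_{ijl}\,(\id \otimes \alpha_{jkl})
\end{equation*}
after inserting the associator. The face maps forget a vertex. The degeneracies insert the object $o$ and the unit constraints. This is Duskin's nerve of the monoidal groupoid $[G](T)$, with the edges taken from the atlas $G_0$. By \cite{Duskin} it is a simplicial set in which every inner horn of dimension at least $3$ has a unique filler. The restriction on the edges does not affect this, since such a horn contains all edges. For stacky groupoids the construction is due to Zhu \cite{Zhu}.

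\begin{Proposition}
\label{th:nerve}
The simplicial presheaf $X$ is represented by a Lie 2-category with $X_0 = *$, $X_1 = G_0$, and $X_2 = \mu$. Its homotopy category is the monoid $|G|$.
\end{Proposition}

\begin{proof}
We have $X_2 = \mu$ by \eqref{eq:mu}. The inner horn map $X_2 \to G_0 \times G_0$ is the left moment map of $\mu$, which is a surjective submersion. For $n \geq 3$ the inner horn maps are isomorphisms of presheaves. Assume that $X_m$ is a manifold and $X$ is $(m,1)$-regular for all $m<n$. Lemma~\ref{th:transversal}(ii), which involves only these levels, shows that $X_n \cong X(\Lambda^n_1)$ is a manifold and that $X$ is $(n,1)$-regular. The structure maps are smooth by the Yoneda lemma. Two edges $a$ and $b$ are homotopic if and only if $a \otimes o \cong b$, which gives the last statement.
\end{proof}

\section{Linear Kan conditions}
\label{sec:Linear}

\subsection{Coefficient systems}

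A \textbf{coefficient system} $V$ on a simplicial set $K$ consists of an abelian group $V_x$ for every simplex $x$, and of homomorphisms $\alpha^*: V_x \to V_{\alpha^* x}$ which depend functorially on the monotone map $\alpha$. The face and degeneracy homomorphisms are again denoted by $d_i$ and $s_i$. The example to keep in mind is $V_x = T_xX_n$ for a simplicial manifold $X$.

A section of $V$ over the $j$-th horn of $x \in K_n$ is a family $\xi_i \in V_{d_i x}$, $i \neq j$, such that $d_i \xi_l = d_{l-1} \xi_i$ for $i<l$. A filler is an element $v \in V_x$ with $d_iv = \xi_i$ for all $i \neq j$.

\begin{Definition}
$V$ satisfies the \textbf{linear Kan condition} $\LKan(n,j)$ if for every $x \in K_n$ every section over the $j$-th horn of $x$ has a filler.
\end{Definition}

\begin{Theorem}
\label{th:linear}
Let $V$ be a coefficient system on a Kan complex $K$. Assume that for every $n \geq 1$ there is a $j_n$ such that $V$ satisfies $\LKan(n,j_n)$. Assume also one of the following:
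\begin{itemize}
\item[(A)] $V$ consists of finite-dimensional vector spaces and linear maps.
\item[(B)] $j_{n+1} - j_n \in \{0,1\}$ for all $n$.
\end{itemize}
Then $V$ satisfies $\LKan(n,k)$ for all $n \geq 1$ and $0 \leq k \leq n$.
\end{Theorem}

For $K = *$ the conclusion is Moore's theorem that simplicial abelian groups are Kan complexes \cite{May}. The usual proof does not work over a general base, because it adds up degenerate elements which now lie over different simplices. We will instead introduce groups that measure the failure of the Kan conditions and show that they do not depend on the simplex.

\subsection{Words}

For a finite alphabet $\calA$, let $E(\calA)$ be the simplicial set whose $m$-simplices are the words of length $m+1$. Faces delete a letter and degeneracies double a letter. The inclusion $\Delta^N \subset E([N])$ is a map between weakly contractible simplicial sets, so it is anodyne \cite{GoerssJardine}. Every simplex $\Delta^N \to K$ therefore extends to a map $E([N]) \to K$, and the pull-back of $V$ satisfies the same hypotheses as $V$. So we may assume for the rest of this section that $K = E(\calA)$. This is the only use we make of the Kan property of $K$.

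The length of a word $w$ is denoted by $|w|$, and its positions are numbered from $0$. We write $w|_S$ for the word read off at a set of positions $S$, and $w \setminus i$ for $d_iw$. We write $v \leq w$ if $v = w|_S$ for some $S$.

Fix $n \geq 1$. For $|w| \geq n$, let $W_w \subset V_w$ be the subgroup of elements whose restriction to every non-empty set of fewer than $n$ positions is zero. We define
\begin{equation*}
  F(w) := \coker \Bigl( \partial : \bigoplus_{|T| = n+1} W_{w|_T}
  \longrightarrow \bigoplus_{|S| = n} W_{w|_S} \Bigr) \,,
  \qquad \partial := \sum_{i=0}^n (-1)^i d_i \,,
\end{equation*}
where $S$ and $T$ are sets of positions of $w$. If $|y| = n$, then $F(y) = W_y$. When several values of $n$ occur, we write $W^n$ and $F^n$. Every embedding of $v$ as a subword of $w$ induces, functorially, a homomorphism $F(v) \to F(w)$.

\begin{Lemma}
\label{th:poset}
For $v \leq w$, the map $F(v) \to F(w)$ does not depend on the embedding.
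\end{Lemma}

\begin{proof}
Since $F(v)$ is generated by its subwords of length $n$, we may assume that $|v| = n$. Let $v = w|_S = w|_{S'}$. Suppose first that $S$ and $S'$ differ only in their $i$-th elements. Then $w|_{S \cup S'} = s_i v$. For $\zeta \in W_v$ the element $s_i \zeta$ lies in $W_{s_iv}$. Its faces $d_i$ and $d_{i+1}$ are equal to $\zeta$, and the other faces vanish. So $\partial s_i \zeta$ is, up to a sign, the difference of the copies of $\zeta$ at $S$ and at $S'$.

In general, let $S''$ be the termwise minimum of the increasing sequences $S$ and $S'$. It is increasing and $w|_{S''} = v$. We get from $S$ to $S''$ by lowering one element at a time, beginning with the first, and the same is true for $S'$.
\end{proof}

\begin{Lemma}
\label{th:translate}
\begin{itemize}
\item[(i)] If $V$ satisfies $\LKan(n,j)$, then $F(x \setminus j) \to F(x)$ is surjective for all words $x$ of length $n+1$.
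\item[(ii)] If $V$ satisfies $\LKan(n+1,k)$, then $F(u \setminus k) \to F(u)$ is injective for all words $u$ of length $n+2$.
\end{itemize}
\end{Lemma}

\begin{proof}
In both cases the horn contains all sets of fewer than $n$ positions. Therefore, any filler of a section with values in $W$ lies in $W$.

(i) Let $i \neq j$ and $\zeta \in W_{x \setminus i}$. Extending $\zeta$ by zero we obtain a section over the $j$-th horn. A filler $v$ satisfies $\partial v = (-1)^i \zeta + (-1)^j d_j v$, so the class of $\zeta$ comes from $F(x \setminus j)$.

(ii) Let $c = \partial \sum_i (-1)^i v_i$ with $v_i \in W_{u \setminus i}$, and assume that $c$ is supported on the faces of $u \setminus k$. The component of $c$ on the face which omits the positions $i<l$ is $(-1)^{i+l}(d_i v_l - d_{l-1}v_i)$. It vanishes for $i,l \neq k$, so $(v_i)_{i \neq k}$ is a section over the $k$-th horn. Let $v$ be a filler. Since $\partial \sum_i (-1)^i d_i v = 0$, we get $c = (-1)^k \partial (v_k - d_k v)$. Hence $c$ is zero in $F(u \setminus k)$.
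\end{proof}

\subsection{Independence of the word}

\begin{Proposition}
\label{th:constant}
Under the hypotheses of Theorem~\ref{th:linear}, let $v \leq w$ be words with $|v| \geq n$. Then $F(v) \to F(w)$ is surjective. If $|v| \geq n+1$, it is bijective.
\end{Proposition}

\begin{proof}
Let $j := j_n$ and $k := j_{n+1}$. For a word $w$ with $|w| \geq n$, let $\rho w$ be the word formed by its first $j$ and its last $n-j$ letters. We use the same notation for sets of positions. A word $y$ of length $n$ is written as $y = y'y''$ with $|y'| = j$.

\emph{Step 1: $F(\rho w) \to F(w)$ is surjective.} Define the weight of a set of $n$ positions $S = \{p_0 < \ldots < p_{n-1}\}$ as
\begin{equation*}
  (p_j + \ldots + p_{n-1}) - (p_0 + \ldots + p_{j-1}) \,.
\end{equation*}
If $S \subset T = \{t_0 < \ldots < t_n\}$ and $\rho T \neq S$, we call the passage from $S$ to $\rho T = T \setminus \{t_j\}$ a \emph{move}. For $S = T \setminus \{t_i\}$ it increases the weight by $|t_i - t_j| > 0$.

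Let $U \supset S$ be a set of positions with $\rho U \neq S$. Then there is a $p \in U \setminus S$ such that $j>0$ and $p < p_{j-1}$, or $j<n$ and $p > p_j$. In either case $T = S \cup \{p\}$ defines a move. It follows that every $S \subset U$ can be carried to $\rho U$ by finitely many moves inside $U$. By Lemma~\ref{th:translate}(i), a move can only enlarge the image of $F(w|_S)$ in $F(w)$. This proves the claim.

\emph{Step 2: If $|u| = n+2$ and $l \in \{j,j+1\}$, then $F(u \setminus l) \to F(u)$ is bijective.} The map is surjective by Step~1, because $\rho(u \setminus l) = \rho u$.

In case (A), this and Lemma~\ref{th:translate}(ii) give
\begin{equation*}
  \dim F(u \setminus k) \leq \dim F(u) \leq \dim F(u \setminus l) \,.
\end{equation*}
Sum over the finitely many words $u$ of length $n+2$. The left and the right side both add up to $|\calA| \sum_{|x| = n+1} \dim F(x)$. So equality holds for every $u$, and the map is bijective.

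For a word $y$ of length $n$ and a letter $a$, put $B(y,a) := \ker (F(y) \to F(y'ay''))$. Write $u = y'aby''$. The kernel of $F(y) \to F(u)$ contains $B(y,a)$ and $B(y,b)$. In case (B), Lemma~\ref{th:translate}(ii) shows that it is equal to $B(y,a)$ if $k = j+1$, and to $B(y,b)$ if $k = j$. Since $a$ and $b$ are arbitrary, all three groups coincide. As $F(y)$ maps onto $F(u \setminus l)$, the claim follows in this case as well.

In both cases we conclude that $B_y := B(y,a)$ does not depend on $a$. We put $H_y := F(y)/B_y$. So far we have shown that
\begin{equation}
\label{eq:H}
  H_{\rho w} \stackrel{\cong}{\longrightarrow} F(w)
\end{equation}
for $|w| = n+1$ and $|w| = n+2$.

\emph{Step 3: \eqref{eq:H} holds for all $w$ with $|w| \geq n+1$.} We first check that $B_y$ maps to zero in $F(x)$ whenever $y \leq x$ and $|x| = n+1$. The word $x$ is obtained from $y$ by inserting one letter. Insert a second letter $a$ between $y'$ and $y''$. In the resulting word $u$ it has the position $j$ or $j+1$, so $F(x) \to F(u)$ is injective by Step~2. Since $y'ay'' \leq u$, the group $B_y$ maps to zero in $F(u)$, and hence in $F(x)$.

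Now fix $w$ and abbreviate $H_S := H_{w|_S}$. For sets of positions $S \subset U$ with $|S| = n$ and $|U| \in \{n+1,n+2\}$, we obtain maps
\begin{equation*}
  \tau_{S,U}: H_S \longrightarrow F(w|_U) \cong H_{\rho U} \,.
\end{equation*}
They satisfy $\tau_{\rho U,U} = \id$ and $\tau_{S,U} = \tau_{\rho T,U}\,\tau_{S,T}$ for $S \subsetneq T \subset U$. Let $R$ consist of the first $j$ and the last $n-j$ positions of $w$. We will construct maps $\phi_S: H_S \to H_R$ such that $\phi_R = \id$ and
\begin{equation}
\label{eq:phi}
  \phi_S = \phi_{\rho T}\, \tau_{S,T} \qquad
  \text{for all $T \supset S$ with $|T| = n+1$.}
\end{equation}
We use descending induction on the weight of $S$, as in Newman's lemma \cite{Newman}. Eq.~\eqref{eq:phi} is trivial if $\rho T = S$, in particular if $S = R$. For $S \neq R$ we choose a move from $S$, given by some $T$, and define $\phi_S$ by \eqref{eq:phi}. Let $T' \neq T$ define another move from $S$, and put $U := T \cup T'$. The set $\rho T$ can be carried to $\rho U$ by moves inside $U$. All sets on the way have greater weight than $S$, so they satisfy \eqref{eq:phi}. This gives $\phi_{\rho T} = \phi_{\rho U}\,\tau_{\rho T,U}$, and therefore
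\begin{equation*}
  \phi_{\rho T}\,\tau_{S,T} = \phi_{\rho U}\,\tau_{S,U} \,.
\end{equation*}
The same equation holds for $T'$, which completes the induction.

The maps $\phi_S$ add up to a map $\bigoplus_S W_{w|_S} \to H_R$. By \eqref{eq:phi}, its restriction to the faces of any $T$ factors through $F(w|_T)$. So it vanishes on the image of $\partial$ and defines a left inverse of $H_R \to F(w)$. This map is surjective by Step~1, so it is bijective.

\emph{Step 4: Conclusion.} Let $v \leq w$ with $|v| \geq n+1$. Put $y := \rho v$ and $z := y'wy''$, so that $\rho z = y$. Consider the maps
\begin{equation*}
  H_y \longrightarrow F(v) \longrightarrow F(w) \longrightarrow F(z) \,.
\end{equation*}
By Lemma~\ref{th:poset} their composition is the map \eqref{eq:H} for $z$. By Step~3 this composition and the first map are bijective. Hence $F(v) \to F(w)$ is injective.

Finally, let $y \leq w$ be any subword of length $n$, where $|w| \geq n+1$, and put again $z := y'wy''$. The composition $F(y) \to F(w) \to F(z)$ is surjective by Lemma~\ref{th:poset} and Step~1. The second map is injective, as we have just seen. So the first map is surjective. Since every $v$ with $|v| \geq n$ has a subword of length $n$, the proof is complete.
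\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
We use induction on $n$. Let $j := j_n$, $k \neq j$, and $I := [n] \setminus \{j,k\}$. Let $\xi$ be a section over the $k$-th horn of a word $x$ of length $n+1$. We are free to subtract from $\xi$ the restriction of any element of $V_x$. We first use this to achieve
\begin{equation}
\label{eq:normal}
  \xi_i = 0 \quad\text{for } i \in I \,, \qquad \xi_j \in W^n_{x \setminus j} \,.
\end{equation}

For $n=1$ there is nothing to do. Let $n \geq 2$, and let $f$ be the face of $x$ which omits the positions $j$ and $k$. The faces $x \setminus i$, $i \in I$, meet $x \setminus k$ in a horn of dimension $n-1$, whose missing face is $f$. By the induction hypothesis the restriction of $\xi$ to this horn has a filler in $V_{x \setminus k}$. Together with the $\xi_i$, $i \in I$, it forms a section over the $j$-th horn of $x$. After subtracting a filler of this section we have $\xi_i = 0$ for $i \in I$.

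Now all faces of $\xi_j$ vanish, except for its restriction $\zeta$ to $f$. Hence $\xi_j$ and $\zeta$ lie in $W^{n-1}$, and $\partial \xi_j = \pm\zeta$. So $\zeta$ is zero in $F^{n-1}(x \setminus j)$, and therefore in $F^{n-1}(x)$. By Proposition~\ref{th:constant} it is zero in $F^{n-1}(x \setminus k)$. This means that there is an $\eta \in V_{x \setminus k}$ which restricts to $\zeta$ on $f$ and to zero on all other faces. Extending $\eta$ by zero we obtain a section over the $j$-th horn of $x$. After subtracting a filler we have \eqref{eq:normal}.

By Proposition~\ref{th:constant} the class of $\xi_j$ in $F^n(x)$ comes from $F^n(x \setminus k)$. So there is a $v \in W^n_x$ such that $\partial v - (-1)^j \xi_j$ is supported on the face $x \setminus k$. Then $d_jv = \xi_j$ and $d_iv = 0$ for $i \in I$, so $v$ is a filler of $\xi$.
\end{proof}

\section{Smoothness of inverses}
\label{sec:Inverses}

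\subsection{One horn in each dimension}

\begin{Theorem}
\label{th:core}
Let $X$ be a simplicial manifold whose underlying simplicial set is a quasi-category, with core $K$. Assume that for every $n \geq 1$ there is a $j_n$ such that $X$ is $(n,j_n)$-regular at all points of $K_n$. Then every $K_n$ is open in $X_n$, and $K$ is a Lie $\infty$-groupoid.

The same holds for simplicial Banach manifolds, provided that $j_{n+1} - j_n \in \{0,1\}$ for all $n$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{th:Joyal}, $K$ is a Kan complex. The tangent spaces $V_x := T_xX_n$ form a coefficient system on $K$ which satisfies $\LKan(n,j_n)$ for all $n$. Theorem~\ref{th:linear}(A) shows that $X$ is $(n,k)$-regular at all points of $K_n$, for all $n$ and $k$.

In the Banach case we fix a Banach space $E$ and let $V_x$ be the group of bounded linear maps $E \to T_xX_n$. A section over a horn is a bounded map $E \to T_x(\Lambda^n_k)$, so $V$ satisfies $\LKan(n,j_n)$. We apply Theorem~\ref{th:linear}(B). For $E = T_x(\Lambda^n_k)$, a filler of the identity map is the required right inverse.

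We now show that $K_1$ is open. The set $O \subset X_1$ on which $d_1$ is a submersion is open and contains $K_1$. The pairs of edges in $O$ with the same initial vertex form a manifold $O \times_{X_0} O$. For $g \in K_1$ there is an $x \in K_2$ with $d_2x = g$ and $d_1x = s_0d_1g$. The map $(d_2,d_1)$ takes a neighborhood of $x$ to $O \times_{X_0} O$, and by $(2,0)$-regularity it is a submersion at $x$. Its image thus contains $(g', s_0d_1g')$ for all $g'$ near $g$. So these $g'$ have an inverse on one side in the homotopy category. By $(2,2)$-regularity, all $g'$ near $g$ also have an inverse on the other side. Hence $K_1$ is open.

The set $K_n$ is the intersection of the preimages of $K_1$ under finitely many edge maps, so it is open. Thus $K$ is a simplicial manifold which is a Kan complex and is $(n,k)$-regular for all $n$ and $k$. We conclude that it is a Lie $\infty$-groupoid.
\end{proof}

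\begin{Corollary}
\label{th:LieCat}
Let $X$ be a Lie $N$-category, $1 \leq N \leq \infty$, of finite-dimensional or Banach manifolds. Then the core of $X$ is open and is a Lie $N$-groupoid. In particular, $X$ is a Lie $N$-groupoid if and only if its homotopy category is a groupoid.
\end{Corollary}

\begin{proof}
We apply Theorem~\ref{th:core} with $j_n = 1$ for all $n$. Since an injective submersion is a local diffeomorphism, it remains to see that in the core the horns of dimension $n>N$ have unique fillers.

In a Kan complex, the missing faces $y$ and $y'$ of two fillers of the same horn are homotopic relative to their boundary \cite{May}. So there is an $n$-simplex $z$ with $d_0z = y$, $d_1z = y'$, and $d_iz = d_is_0y$ for $i \geq 2$. The simplices $z$ and $s_0y$ agree on the inner horn $\Lambda^n_1$. Hence $z = s_0y$ and $y' = y$. The two fillers now have the same boundary, so they agree on $\Lambda^n_1$ and are equal.
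\end{proof}

For $N = 1$ this is Ehresmann's theorem. For $X_0 = *$ it says that a higher Lie monoid is a higher Lie group as soon as its homotopy classes of elements form a group.

\subsection{No dimension can be left out}

\begin{Theorem}
\label{th:optimal}
Let $J$ be a set of pairs $(n,j)$ with $n \geq 1$ and $0 \leq j \leq n$. The following are equivalent:
\begin{itemize}
\item[(i)] Every simplicial manifold which is a Kan complex as a simplicial set and is $(n,j)$-regular for all $(n,j) \in J$ is a Lie $\infty$-groupoid.
\item[(ii)] For every $n \geq 1$ there is a $j$ such that $(n,j) \in J$.
\end{itemize}
\end{Theorem}

\begin{proof}
(ii) $\Rightarrow$ (i): This is the case $K = X$ of Theorem~\ref{th:core}.

(i) $\Rightarrow$ (ii): For given $n \geq 1$ we construct a simplicial manifold which is a Kan complex and is $(m,j)$-regular if and only if $m \neq n$. Let $X_m$ be the set of pairs $(\beta,\omega)$, where $\beta$ is a set of $n$-element subsets of $[m]$, which we call the marked faces, and $\omega$ is a real normalized $(n-1)$-cocycle on $\Delta^m$ which vanishes on the marked faces. A monotone map $\alpha: [l] \to [m]$ acts by pulling back $\omega$, and by marking those $S \subset [l]$ which it maps bijectively to a marked face. Every $X_m$ and every horn space is a finite disjoint union of vector spaces, and all maps are linear on the components.

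For $m<n$ the horn spaces are points. For $m>n$ a horn contains all $n$-element subsets, and a cocycle on the horn is a cocycle on $\Delta^m$. Indeed, a cocycle equation is missing only for $m = n+1$, where it follows from the others because the coboundary operator squares to zero. So these horn maps are diffeomorphisms. For $m = n$ we can fill any horn by leaving the missing face unmarked and solving the single cocycle equation. Hence $X$ is a Kan complex.

Now consider the component of $X_n$ on which only the face $[n] \setminus \{j\}$ is marked. The $j$-th horn map takes it onto a hyperplane in the component $\bbR^n$ of $X(\Lambda^n_j)$. So $X$ is not $(n,j)$-regular for any $j$.
\end{proof}

In this example every $n$-simplex is regular for some horn: we can take as apex the vertex opposite to an unmarked face, or any vertex if all faces are marked. So $j_n$ cannot be allowed to depend on the simplex.

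It is not essential that the components of $X_m$ have different dimensions. Given a locally constant function $p \geq 0$ on the simplices, we can add to each simplex $x$ a free coordinate in $\bbR^{p(x|_S)}$ for every face $S$, pulling it back to zero on the faces which a monotone map collapses. On each component this multiplies the horn maps by linear projections, so it changes neither the Kan property nor regularity. Choosing $p$ level by level, we can make every $X_m$ equidimensional. The $X_m$ remain disconnected, however, and we do not determine the sufficient sets $J$ for simplicial manifolds with connected levels.

Nor can the horns be replaced by the faces:

\begin{Example}
The nerve of the additive group $\bbR$ has the set of $m$-simplices $\bbR^{m+1}/\bbR$. Partition this set according to which coordinates are equal, and let $X_m$ be the disjoint union of the parts. Every part is an open subset of a linear subspace. The degeneracies are smooth, and all face maps are surjective submersions. But the horn map $X_2 \to X_1 \times X_1$ takes the one-dimensional part $\{t_0 = t_2 \neq t_1\}$ into the two-dimensional manifold $(\bbR \setminus \{0\})^2$, so it is not a submersion.
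\end{Example}

\subsection{The preinverse is smooth}

Guided by \eqref{eq:s}, we define the \textbf{preinverse} of a Lie $\infty$-category $X$ as
\begin{equation*}
  P := \{ x \in X_2 \,|\, d_1x \text{ is degenerate} \} \,.
\end{equation*}
It parametrizes all one-sided inverses. In general it is not contained in the core, so Theorem~\ref{th:core} does not apply to it.

\begin{Proposition}
\label{th:preinverse}
The preinverse of a Lie $\infty$-category is an embedded submanifold of $X_2$, and the maps $d_0, d_2: P \to X_1$ are submersions.
\end{Proposition}

\begin{proof}
Let $x \in P$, and write $d_2x = g$, $d_0x = h$, $d_1x = s_0a$. We claim that $X$ is $(2,0)$-regular at $x$. Let $v \in T_gX_1$ and $u \in T_{s_0a}X_1$ satisfy $d_1v = d_1u$, where tangent maps are denoted by the same letters as the maps. We will first compose $v$ with some vector over $h$ and then correct the result.

Since $d_1: X_1 \to X_0$ is a submersion, there is a $w \in T_hX_1$ with $d_1w = d_0v$. By $(2,1)$-regularity there is a $t \in T_xX_2$ with $d_2t = v$ and $d_0t = w$. The vector $u' := d_1t$ lies over $s_0a$, and $d_1u' = d_1u$. Therefore
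\begin{equation*}
  t' := s_1u' + s_0(u - u') \in T_{s_0s_0a}X_2
\end{equation*}
satisfies $d_2t' = u'$ and $d_1t' = u$. We have $d_1d_0t' = d_0u' = d_0w$. So by $(2,1)$-regularity at $s_1h$ there is a $t'' \in T_{s_1h}X_2$ with $d_2t'' = w$ and $d_0t'' = d_0t'$.

The faces of the 3-simplex $s_2x$ are $s_1h$, $s_0s_0a$, $x$, $x$, in this order. The vectors $t''$, $t'$, $t$ on the faces $0$, $1$, $3$ are compatible, because
\begin{equation*}
  d_0t' = d_0t'' \,, \qquad d_0t = w = d_2t'' \,, \qquad d_1t = u' = d_2t' \,.
\end{equation*}
By $(3,2)$-regularity they have a filler $z$. Its face $d_2z \in T_xX_2$ satisfies $d_2d_2z = d_2t = v$ and $d_1d_2z = d_1t' = u$, which proves the claim.

Thus $(d_2,d_1): X_2 \to X_1 \times_{X_0} X_1$ is a submersion along $P$. Now $P$ is the preimage of the submanifold $\{(g,s_0d_1g)\} \cong X_1$. Hence $P$ is a submanifold and $d_2: P \to X_1$ is a submersion. The statement for $d_0$ follows by reversing the order of the vertices.
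\end{proof}

A category in which every arrow has a right inverse is a groupoid, and likewise for left inverses. So by Corollary~\ref{th:LieCat}, a Lie $\infty$-category is a Lie $\infty$-groupoid if and only if one of the two maps $P \to X_1$ is surjective.

\subsection{Stacky Lie groups}

We can now prove the announced strengthening of Theorem~\ref{th:Blohmann}.

\begin{Theorem}
\label{th:stacky}
Let $(G,\mu,e)$ be a stacky Lie monoid. Then the preinverse $s$ is a smooth bibundle, and both of its moment maps are submersions. The set $U \subset G_0$ of objects whose class in $|G|$ is invertible is open. The restriction $G^\times$ of $G$ to $U$ is a stacky Lie group, and its inverse is the restriction of $s$. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $(G,\mu,e)$ is a stacky Lie group.
\item[(ii)] The preinverse is a Morita equivalence.
\item[(iii)] One of the moment maps of the preinverse is surjective.
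\item[(iv)] The monoid $|G|$ is a group.
\end{itemize}
\end{Theorem}

\begin{proof}
By \eqref{eq:s}, $s$ is the preinverse $P$ of the Lie 2-category of Proposition~\ref{th:nerve}, with $l_s = d_0$ and $r_s = d_2$. By Proposition~\ref{th:preinverse} it is an embedded submanifold of $\mu$, and $l_s$ and $r_s$ are submersions. The actions on $s$ are restrictions of the actions on $\mu$, so they are smooth. The set $U = l_s(s) \cap r_s(s)$ is open because submersions are open maps.

The set $U$ is $G$-invariant and contains $o$, and its classes are closed under multiplication. Therefore $\mu$, $e$, and the constraints restrict to $G^\times$, making it a stacky Lie monoid. If $a \otimes b \cong o$ and one of $a$ and $b$ lies in $U$, then so does the other. Hence the preinverse of $G^\times$ is
\begin{equation*}
  s^\times := l_s^{-1}(U) = r_s^{-1}(U) \,,
\end{equation*}
and both of its moment maps are surjective submersions onto $U$.

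We show that the actions on $s^\times$ are principal. Let $b: T \to U$ be a smooth map. Local sections of the two moment maps show that, locally on $T$, the object $b$ has a left and a right inverse for $\otimes$. So the functor $- \otimes b$ is locally an equivalence. Since the morphisms in a stack form sheaves, it is fully faithful on $[G](T)$. Consequently, for any two smooth maps $(a,b,\alpha)$ and $(a',b,\alpha')$ from $T$ to $s^\times$ there is a unique isomorphism $\gamma: a \to a'$ with $\alpha = \alpha'\,(\gamma \otimes \id)$. Such an isomorphism is a smooth map $T \to G_1^\times$. By the Yoneda lemma, the map
\begin{equation*}
  s^\times \times_U G^\times_1 \longrightarrow s^\times \times_U^{l_s,l_s} s^\times \,,
  \qquad (m,g) \longmapsto (m, m \cdot g)
\end{equation*}
is a diffeomorphism. The other action is treated in the same way. Hence $s^\times$ is a Morita equivalence, and by Theorem~\ref{th:Blohmann} it is the inverse of a stacky Lie group structure on $G^\times$.

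The implication (i) $\Rightarrow$ (ii) is part of Theorem~\ref{th:Blohmann}, and (ii) $\Rightarrow$ (iii) is trivial. If (iii) holds, then all elements of $|G|$ have a left inverse or all have a right inverse, which implies (iv). If (iv) holds, then $G = G^\times$, which implies (i).
\end{proof}

In the compact case no assumption about inverses is needed at all. For monoids on closed manifolds this goes back to Wallace \cite{Wallace}.

\begin{Corollary}
\label{th:compact}
A stacky Lie monoid whose coarse moduli space is compact, connected, and Hausdorff is a stacky Lie group. In particular, this holds for every stacky Lie monoid on a compact connected orbifold.
\end{Corollary}

\begin{proof}
The quotient map $G_0 \to |G|$ is open. So $\mu \to G_0 \times G_0 \to |G| \times |G|$ is an open surjection, and the multiplication of $|G|$ is continuous. The set of pairs $(a,b)$ with $ab = ba = 1$ is closed in $|G| \times |G|$, hence compact. Its projection, the group of units, is therefore closed in $|G|$. It is also open by Theorem~\ref{th:stacky}, so it is all of $|G|$.
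\end{proof}

\subsection{Two quotient monoids}

Let $\bbZ$ act on $\bbC$ by $k \cdot z = e^{i\lambda k}z$, as in \cite{Blohmann}. The action groupoid $G = \bbZ \times \bbC$ carries the multiplication $(k,z)(k',z') = (k+k',zz')$, which is a homomorphism of groupoids and makes $G$ a stacky Lie monoid. Its preinverse is
\begin{equation*}
  s = \{ (z,z',k) \in \bbC \times \bbC \times \bbZ \,|\, zz' = e^{i\lambda k} \}
  \cong \bbC^\times \times \bbZ \,.
\end{equation*}
Both moment maps are local diffeomorphisms with image $U = \bbC^\times$. In polar coordinates, $G^\times$ is the product of $\bbR_{>0}$ and the stacky Lie group $S^1 /\!/ \bbZ$, which for irrational $\lambda/2\pi$ is that of the Kronecker foliation. The coarse moduli space is connected, and it is Hausdorff for rational $\lambda/2\pi$. So compactness is needed in Corollary~\ref{th:compact}.

In the same way, the multiplication of real numbers makes the action groupoid of $\bbR^\times$ on $\bbR$ a stacky Lie monoid. Its coarse moduli space is the monoid $\{0,1\}$, in which the point $1$ is open and dense. This space is compact and connected, but it is not a group. So the Hausdorff property is needed as well.

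\end{document}
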